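\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{exmp}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\R}{\mathbf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\rchi}{\widetilde\chi}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
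\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\rad}{rad}

\title{Equivariant Euler characteristics of the buildings of finite reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E18, 20G40}
\keywords{Equivariant Euler characteristic, building, commuting tuple, Weyl group, Reed--Muller code}

\begin{document}
\begin{abstract}
We give a formula for the ordinary and primary equivariant Euler characteristics of the building of any finite reductive group, evaluate it for all simply connected simple groups, and decide exactly when it reduces to an average over the Weyl group.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a set $\pi$ of primes and an integer $r\ge0$, and write $n=r+1$. When a finite group $\Gamma$ acts on a finite poset $\Pi$, put
\[
 \rchi_{r+1}(\pi,\Pi,\Gamma)=\frac1{|\Gamma|}\sum_x\rchi(\Pi^x).
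\]
Here $x=(x_0,\dots,x_r)$ runs over the commuting tuples in $\Gamma$ for which $x_1,\dots,x_r$ are $\pi$-elements, and $\Pi^x$ is the fixed subposet. If $\pi$ consists of all primes we omit it, and this is the equivariant reduced Euler characteristic of Atiyah and Segal \cite{AS}. For $\pi=\{p\}$ it is Tamanoi's $p$-primary version \cite{Tam}.

Let $G$ be a connected reductive group over $\overline\F_s$ with a Steinberg endomorphism $F$. We write $\rchi_{r+1}(\pi,G^F)$ for the invariant of the building $\Delta$, the $G^F$-poset of proper $F$-stable parabolic subgroups. M\o ller has computed it for three families.
\begin{enumerate}
\item For the general linear groups \cite{M+},
$1+\sum_m\rchi_{r+1}(\GL^+_m(\F_q))x^m=\prod_j(1-q^jx)^{(-1)^{r-j}\binom rj}$.
\item For the general unitary groups \cite{M-},
$1-\sum_m\rchi_{r+1}(\GL^-_m(\F_q))x^m=\prod_j(1+(-1)^{r-j}q^jx)^{(-1)^{r-j}\binom rj}$.
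\item For the symplectic groups \cite{MSp},
$1-\sum_m\rchi_{r+1}(\Sp_{2m}(\F_q))x^m=\prod_{j\not\equiv r\bmod 2}(1-q^jx)^{-\binom rj}$.
\end{enumerate}
In each case, and also $p$-primarily, he finds that $-\rchi_{r+1}(\pi,G^F)$ is the Weyl group average
\[
 \Av_r(G)=\frac1{|W|}\sum_{w\in W}\varepsilon(T_w)\,|T_w^F|_\pi^r .
\]
(See Section~\ref{sec:group} for the notation.) He suggests in \cite[\S1]{M-} that such formulas may point to a description for all finite groups of Lie type. We provide that description. The Weyl group average turns out to be one of several terms.

\begin{defn}
Let $L$ be a connected reductive group with connected centre $Z_L$. A commuting $n$-tuple $x$ of semisimple elements of $L$ is \emph{isolated} if $C_L(x)^\circ=Z_L$. The group $L\times Z_L^n$ acts on the isolated tuples by conjugation and translation, and $\cC_n(L)$ is the set of orbits. If $L\le G$ is $F$-stable, $c_n(\pi,L)$ is the number of $F$-stable orbits in which $x_1,\dots,x_r$ are $\pi$-elements modulo $Z_L$.
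\end{defn}

\begin{thm}\label{thm:main}
For all $G$, $F$, $\pi$ and $r\ge0$,
\[
 -\rchi_{r+1}(\pi,G^F)=\sum_L\frac1{|W_L|}\sum_{w\in W_L}
 c_{r+1}(\pi,L_w)\,\varepsilon(Z_{L_w})\,|Z_{L_w}^F|_\pi^r ,
\]
where $L$ runs over the $F$-stable Levi subgroups up to $G$-conjugacy. The maximal torus contributes $\Av_r(G)$.
\end{thm}

The linear, unitary and symplectic groups have no other contributions, so the earlier results are special cases. More precisely, let $K$ be the kernel of the simply connected cover $\widetilde G\to[G,G]$. The $F$-orbits on the simple factors of $\widetilde G$ decompose $\widetilde G^F$ into a direct product, whose terms we call the factors of $\widetilde G^F$.

\begin{cor}\label{cor:crit}
Let $\pi$ be the set of all primes. The following are equivalent.
\begin{enumerate}
\item $-\rchi_{r+1}(G^F)=\Av_r(G)$ for all $r\ge0$.
\item This equation holds for $r=1$ and $r=2$.
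\item $K^F=1$, and each factor of $\widetilde G^F$ has root system $A_l$ or $C_l$, or has root system $B_l$, $D_l$ or $G_2$ with $s=2$, or is a Ree group ${}^2F_4$.
\end{enumerate}
\end{cor}

The next two theorems evaluate Theorem~\ref{thm:main} for the simply connected simple groups not of type $A$ or $C$. Put $\iota_k=1$ if $k$ is a $\pi$-number dividing $q^2-1$, and $\iota_k=0$ otherwise. Let $\cX_N(n)$ be the set of $N$-element subsets $X\subseteq\F_2^n$ such that $\sum_{v\in X}Q(v)=0$ for every quadratic form $Q$. Let $\rho_N(n)=|\cX_N(n)|$. Lemma~\ref{lem:RM} gives the generating function of these numbers in closed form.

\begin{thm}\label{thm:spin}
Let $G$ be the spin group of a quadratic space $V$ of dimension $N\ge7$ over $\F_q$. Then
\[
 -\rchi_{r+1}(\pi,G^F)=\Av_r(G)+\iota_2\Big(\kappa(2^n-1)\rho_N(n-1)+\sum_{0\le 2k\le N-7}\rho_{N-2k}(n)\Av_r(C_k)\Big).
\]
Here $\Av_r(C_0)=1$, and $\kappa=1$ for odd $N$. For even $N$, $\kappa=2$ if $\det V$ is a square and $\kappa=0$ if it is not.
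\end{thm}

\begin{thm}\label{thm:exc}
Let $G$ be simply connected and simple. Put $g_k=\iota_2\binom nk_2$ and $h=2\iota_3\binom n3_3$. The difference $-\rchi_{r+1}(\pi,G^F)-\Av_r(G)$ is
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l}
 G_2,\ {}^2G_2,\ {}^3D_4 & g_3\\
 F_4,\ {}^2F_4 & g_3\Av_r(A_1)+h+155g_5\\
 E_6^\pm & g_3\Av_r(A_2^\pm)+\gcd(3,q\mp1)^{n-3}h\\
 E_7 & g_3\Av_r(C_3)+(h+868\cdot2^{n-5}g_5)\Av_r(A_1)+2^{4n-11}g_3+1763776\cdot2^{n-1}g_7\\
 E_8 & g_3\Av_r(F_4)+h\Av_r(G_2)+868g_5\Av_r(C_2)\\
 & \quad+(2^{3n-8}g_3+357120g_6+1763776g_7)\Av_r(A_1)+\sum_A\iota_{\exp A}|\Epi(\Z^n,A)|/|W(A)|
\end{array}
\]
where the last sum is over the thirteen groups of Figure~\ref{fig:E8}.
\end{thm}

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l||c|l||c|l}
 A&|W(A)|&A&|W(A)|&A&|W(A)|\\ \hline
 5^3&2^5\cdot3\cdot5^3\cdot31&4\times2^5&2^{17}\cdot3&2^8&2^{20}\cdot3^2\cdot5\cdot7\\
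 6^3&2^7\cdot3^4\cdot7\cdot13&4\times2^6&2^{20}\cdot3^2&2^8&2^{20}\cdot3^3\cdot7^2\\
 3^5&2^8\cdot3^8\cdot5&2^5&2^{10}\cdot3^2\cdot5\cdot7\cdot31&2^9&2^{21}\cdot3^5\cdot5^2\cdot7\\
 4^3\times2^2&2^{18}\cdot3^2&2^6&2^{15}\cdot3^2\cdot7&&\\
 4\times2^4&2^{13}\cdot3^2\cdot5&2^7&2^{18}\cdot3^3&&
\end{array}
\]
\caption{The isolated abelian subgroups of $E_8$}\label{fig:E8}
\end{figure}

For $r=2$ all these formulas merge into one.

\begin{cor}\label{cor:three}
Let $G$ be simply connected and simple. Let $d_k$ be the number of nodes of the untwisted extended Dynkin diagram whose comark is divisible by $k$, and let $\varphi$ be Euler's function. Then
\[
 -\rchi_3(G^F)=\sum_{k\mid q^2-1}\varphi(k)\,d_k\,q^{d_k-1}.
\]
\end{cor}

For instance, $-\rchi_3(E_8(\F_q))=9q^8+5q^4+6q^2+4q+6$ when $60\mid q^2-1$, while the Weyl group average is $9q^8$. Since $\sum_{k\ge1}\varphi(k)d_k$ is the dual Coxeter number, Corollary~\ref{cor:three} is a $q$-analogue of Witten's sum rule for commuting triples in compact Lie groups \cite{Wit,KS,BFM}.

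The idea of sorting commuting tuples by a maximal torus of the centraliser comes from \cite{BFM,KS}, and the use of binary codes for spin groups from Wood \cite{Wood}. For compact groups, Yu \cite{Yu} has classified abelian subgroups with finite centraliser and found many of their Weyl groups; see also Draper and Elduque \cite{DE}. We claim no novelty for these lists of subgroups. We rederive what we need because we also require the action of $F$. For groups that are not simply connected, Theorem~\ref{thm:main} holds as stated, but we do not tabulate the numbers $c_n(\pi,L)$ beyond Example~\ref{ex:pgl}.

Section~\ref{sec:group} collects standard facts. Section~\ref{sec:fixed} computes the Euler characteristics of the fixed subposets, and Theorem~\ref{thm:main} follows in Section~\ref{sec:main}. Sections~\ref{sec:spin} and~\ref{sec:exc} count isolated tuples and prove Theorems~\ref{thm:spin} and~\ref{thm:exc}. The two corollaries are proved in Section~\ref{sec:cor}. We use this notation throughout:

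\medskip
\begin{tabular}{c|l}
 $m_\pi$ & the $\pi$-part of the natural number $m$\\
 $\binom nk_\ell$ & the number of $k$-dimensional subspaces of $\F_\ell^n$\\
 $4^3\times2^2$, etc. & the group $(\Z/4)^3\times(\Z/2)^2$, etc.\\
 $A[2]$, $\exp A$ & the $2$-torsion subgroup and the exponent of an abelian group $A$\\
 $L'$, $L_{\rm ad}$ & the derived group and the adjoint group of $L$\\
 $X^+$, $X^-$ & the untwisted and the twisted form of type $X$
\end{tabular}

\section{The finite reductive group $G^F$}\label{sec:group}

General references are \cite{Car,MT}. For an $F$-stable torus $S\le G$ with cocharacter group $Y(S)$, the map $F$ acts on $Y(S)\otimes\R$ as $q\phi$, where $\phi$ has finite order and $q>1$ depends only on $F$. (For the Suzuki and Ree groups $q^2$ is an odd power of $s$.) We have $|S^F|=\det(q-\phi)$. Let $V(S)$ be the fixed space of $\phi$ and put
\[
 \sigma(S)=\dim V(S),\qquad \varepsilon(S)=(-1)^{\sigma(S)-\sigma(Z_G)}.
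\]
Thus $\Av_r(G)=|W|^{-1}\sum_w\det(-w\phi)\det(q-w\phi)_\pi^r$ for semisimple $G$.

A Levi subgroup is the centraliser of a torus. If $L$ is an $F$-stable Levi subgroup, its $F$-stable conjugates are, up to $G^F$-conjugacy, the twists $L_w$ indexed by the $F$-classes of $W_L=N_G(L)/L$. Moreover $|N_G(L_w)^F:L_w^F|=|C_{W_L}(wF)|$.

A vector $\lambda\in V(S)$ determines an $F$-stable parabolic subgroup $P_G(\lambda)$ with an $F$-stable Levi complement $L_G(\lambda)\ge C_G(S)$. Their intersections with a connected reductive subgroup $H\ge S$ are $P_H(\lambda)$ and $L_H(\lambda)$. Conversely, let $P$ be an $F$-stable parabolic subgroup. Its $F$-stable Levi complements $L$ are conjugate under $R_u(P)^F$, and
\[
 C(P,L)=\{\lambda\in V(Z_L)\mid P_G(\lambda)=P\}
\]
is a nonempty open convex cone in $V(Z_L)$. Put $\sigma(P)=\sigma(Z_L)$. As a simplex of the building, $P$ has dimension $\sigma(P)-\sigma(Z_G)-1$, with $P=G$ the empty simplex.

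Summing over all $F$-stable parabolic subgroups $P$ and all $F$-stable maximal tori $T$, we have
\begin{equation}\label{eq:St}
 \sum_P(-1)^{\sigma(P)}=(-1)^{\sigma(T_0)}|G^F|_s=\sum_T(-1)^{\sigma(T)},
\end{equation}
where $T_0$ is maximally split. The first equation gives the degree of the Steinberg character. The second is the value at the identity of the Deligne--Lusztig formula $1_{G^F}=\sum_T|G^F:T^F|^{-1}R_T(1)$, since $R_T(1)$ has degree $(-1)^{\sigma(T)-\sigma(T_0)}|G^F:T^F|_{s'}$ \cite[Chapters 6, 7]{Car}.

\section{Fixed subposets of the building}\label{sec:fixed}

The first part of the next lemma is well known. The second is a numerical form of the description of fixed points in buildings by Prasad and Yu \cite{PY}. We give a direct proof that covers all Steinberg endomorphisms.

\begin{lemma}\label{lem:fixed}
Let $A\le G^F$ be abelian. If $s$ divides $|A|$, then $\rchi(\Delta^A)=0$. Otherwise $-\rchi(\Delta^A)=\sum_S\varepsilon(S)$, summed over the $F$-stable maximal tori $S$ of $C_G(A)$.
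\end{lemma}
\begin{proof}
The building is equivariantly homotopy equivalent to the poset of nontrivial $s$-subgroups of $G^F$ \cite{TW}. If $O_s(A)\ne1$, the $A$-fixed part of that poset is contracted by $U\le UO_s(A)\ge O_s(A)$.

Now let $A$ be an $s'$-group, so that $H=C_G(A)^\circ$ is reductive. Parabolic subgroups are self-normalising, so
\[
 -\rchi(\Delta^A)=\sum_{P\ge A}(-1)^{\sigma(P)-\sigma(Z_G)}.
\]
By the Schur--Zassenhaus theorem, each $P$ in this sum has an $F$-stable Levi complement $L\ge A$. Then $Z_L\le H$. Hence $P\cap H$ is an $F$-stable parabolic subgroup of $H$ with Levi complement $L\cap H$.

Fix an $F$-stable parabolic subgroup $Q$ of $H$ with an $F$-stable Levi complement $M$, and consider the cone $C(Q,M)\subseteq V(Z_M)$ formed in $H$. If $\lambda\in C(Q,M)$, then $P_G(\lambda)$ contains $A$ and meets $H$ in $Q$. Conversely, suppose that $P\ge A$ and $P\cap H=Q$. Conjugating $L$ by an element of $R_u(Q)^F$, we may assume that $L\cap H=M$. Then $Z_L\le Z_M$ and $C(P,L)\subseteq C(Q,M)$.

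If $\mu\in C(Q,M)$ and $P_G(\mu)=P$, then $L_G(\mu)$ and $L$ are Levi complements of $P$ containing $C_G(Z_M)$. They share a maximal torus, so they are equal, and $\mu\in C(P,L)$. Thus $C(Q,M)$ is a disjoint union of open cells, one of dimension $\sigma(P)$ for each $P\ge A$ with $P\cap H=Q$. Euler characteristics with compact support give
\[
 (-1)^{\sigma(Q)}=\sum_{P\ge A,\ P\cap H=Q}(-1)^{\sigma(P)}.
\]
Sum over $Q$ and apply \eqref{eq:St} to $H$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{lemma}\label{lem:count}
Let $L$ be an $F$-stable Levi subgroup. The number of isolated tuples of $L$ that lie in $L^F$, and for which $x_1,\dots,x_r$ are $\pi$-elements, is $c_n(\pi,L)\,|L^F|\,|Z_L^F|_\pi^r$.
\end{lemma}
\begin{proof}
The connected group $J=L/Z_L\times Z_L^n$ acts transitively on each orbit $\mathcal O\in\cC_n(L)$. The stabilisers are finite, because $L'\cap Z_L$ and $C_L(x)/Z_L$ are finite. If $\mathcal O$ is $F$-stable, the Lang--Steinberg theorem provides $x\in\mathcal O^F$. It also shows that
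\[
 \{j\in J\mid jx\in\mathcal O^F\}=\{j\in J\mid j^{-1}F(j)\in J_x\}
\]
has $|J_x||J^F|$ elements. Hence $|\mathcal O^F|=|J^F|=|L^F||Z_L^F|^r$.

The orbit can contribute only if $x_1,\dots,x_r$ are $\pi$-elements modulo $Z_L$. In that case their $\pi'$-parts lie in $Z_L^F$ for every $x\in\mathcal O^F$. So the Hall $\pi'$-subgroup of $(Z_L^F)^r$ acts freely on $\mathcal O^F$, with exactly one of the required tuples in each orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:fixed}, $-|G^F|\rchi_{r+1}(\pi,G^F)$ is the sum of $\varepsilon(S)$ over the pairs $(x,S)$, where $x$ is a semisimple tuple occurring in the definition and $S$ is an $F$-stable maximal torus of $C_G(x)$.

Given such a pair, put $L=C_G(S)$. Then $x$ lies in $L$, and $C_L(x)^\circ=S$ because $C_G(x)^\circ$ is reductive. Hence $Z_L=S$ and $x$ is isolated in $L$. Conversely, if $x$ is isolated in an $F$-stable Levi subgroup $L=C_G(Z_L)$, then $Z_L$ is a maximal torus of $C_G(x)$. Lemma~\ref{lem:count} therefore gives
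\[
 -\rchi_{r+1}(\pi,G^F)=\sum_L\frac{|L^F|}{|G^F|}\,c_n(\pi,L)\,\varepsilon(Z_L)\,|Z_L^F|_\pi^r,
\]
summed over all $F$-stable Levi subgroups. The $G^F$-class of $L_w$ has $|G^F:L_w^F|/|C_{W_L}(wF)|$ members, and the formula follows. Finally, $\cC_n(T)$ is a point for a torus $T$.
\end{proof}

\begin{lemma}\label{lem:sc}
Assume $K^F=1$. Let $L$ be an $F$-stable Levi subgroup, $\widetilde L'$ the simply connected cover of $L'$, and $D\le Z(\widetilde L')$ the preimage of $L'\cap Z_L$. Then $\cC_n(L)$ and $\cC_n(\widetilde L')/D^n$ have the same $F$-fixed points. There are none if $L'$ has a factor of type $A$ or $C$, or if $s=2$ and $L'$ has a factor of type $B$ or $D$.
\end{lemma}
\begin{proof}
Write $x_i$ as an element of $Z_L$ times the image of some $y_i\in\widetilde L'$. The commutators $[y_i,y_j]\in K$ depend only on the orbit of $x$, so they are trivial when the orbit is $F$-stable. The orbits with trivial commutators form the set $\cC_n(\widetilde L')/D^n$.

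The set $\cC_n(\widetilde L')$ is the product of the corresponding sets for the simple factors. For the factors named in the lemma, the eigenspace decomposition of the natural module puts every commuting semisimple tuple into a maximal torus. Hence they have no isolated tuples.
\end{proof}

We shall need the following standard facts about a projective representation of an abelian group $A$ whose image is a finite $s'$-group. Commutators of lifts define an alternating form $c$ on $A$. The irreducible projective representations with form $c$ have degree $m=|A:\rad c|^{1/2}$, and they are conjugate as maps to $\PGL_m$. Their image $A/\rad c$ is its own centraliser in $\PGL_m$.

\begin{exmp}\label{ex:pgl}
By these facts, a Levi subgroup of $\PGL_m$ has isolated tuples only if all its blocks have the same size $d$. The orbits then correspond to the alternating forms on $\Z^n$ with radical of index $d^2$. Hence
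\[
 -\rchi_{r+1}(\PGL_m^\pm(\F_q))=\sum_{d\mid m}\gamma_d\,\Av_r(\PGL^\pm_{m/d}),
\]
where $\gamma_d$ is the number of such forms with values in $\Z/(q\mp1)$.
\end{exmp}

\section{Isolated tuples in spin groups}\label{sec:spin}

In the three lemmas of this section $s$ is odd. We regard tuples as homomorphisms from $\Z^n$ and identify $\Hom(\Z^n,\{\pm1\})$ with $\F_2^n$. For $X\subseteq\F_2^n$, let $D(X)$ be the span of the differences of elements of $X$. Let $z$ generate the kernel of $\Spin_N\to\SO_N$.

\begin{lemma}\label{lem:spin}
Let $G$ and $V$ be as in Theorem~\ref{thm:spin}.
\begin{enumerate}
\item The set of weights on $V$ defines a surjection $\cC_n(G)\to\cX_N(n)$. The fibre over $X$ is one orbit of $\F_2^n\otimes z$, with stabiliser $D(X)\otimes z$.
\item The classes over $X$ are $F$-stable if $\det V$ is a square or if $0$ lies in the affine hull of $X$. Otherwise none of them is.
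\item The number of $F$-stable classes is $\rho_N(n)+\kappa(2^n-1)\rho_N(n-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The centraliser of a tuple in $\mathrm O_N$ is a product of general linear and orthogonal groups of weight spaces. It is finite exactly when the weights are $N$ distinct elements of $\F_2^n$. The set $X$ of weights then determines the $\SO_N$-class, since the centraliser contains reflections.

Choose orthonormal weight vectors $e_v$. The image of $u\in\Z^n$ lifts to $\pm e_{I(u)}$ in the Clifford algebra, where $I(u)$ is the set of weights that are nontrivial on $u$ and $e_I=\prod_{v\in I}e_v$. For even sets $I$ and $I'$ we have $[e_I,e_{I'}]=z^{|I\cap I'|}$. So the lifts lie in $G$ and commute exactly when all $|I(u)\cap I(u')|$ are even, that is, when $X\in\cX_N(n)$. The lifts of the tuple form an $\F_2^n\otimes z$-torsor. Conjugation by $e_I$, with $|I|$ even, translates it by $\sum_{v\in I}v$.

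(2) A class is $F$-stable exactly when it contains an $F$-fixed tuple. A rational tuple in $\SO(V)$ with weights $X$ is an orthogonal decomposition of $V$ into lines. Their determinants $\delta_v\in\F_q^\times/\F_q^{\times2}=\F_2$ are subject only to $\sum\delta_v=\det V$. The lifts are rational exactly when the spinor norms vanish, that is, when $\sum\delta_vv=0$. If $\det V$ is a square, take all $\delta_v=0$. If not, we need an odd subset of $X$ with sum zero.

(3) The size $2^{n-\dim D(X)}$ of a fibre is the number of linear forms that are constant on $X$. If $N$ is odd, then $X$ itself is an odd set with sum zero. So all classes are stable and the constant must be $0$. If $N$ is even, $\cX_N(n)$ is invariant under translation and both constants occur. Counting pairs of a set and a linear form gives the cases $\kappa=1,2$. In the remaining case, the proportion of the translates of $X$ whose affine hull contains $0$ is $2^{\dim D(X)-n}$, so the count is $\rho_N(n)$.
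\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
By Lemma~\ref{lem:sc} we may assume that $s$ is odd. Besides the torus, only the Levi subgroups with $L'=\Spin_{N-2k}$ and $N-2k\ge7$ contribute, and there is one class for each $k$. An isolated tuple of $L$ generates a noncyclic $2$-group modulo $Z_L$, so it is counted exactly when $2\in\pi$.

For $k\ge1$ we can take $Z_L$ split. Then $W_L$ acts on it as $W(C_k)$, and $L'\cap Z_L=\gen z$. By Lemma~\ref{lem:spin}(1), $\cC_n(L)=\cX_{N-2k}(n)$, and every $wF$ preserves sets of weights. So $L$ contributes $\iota_2\rho_{N-2k}(n)\Av_r(C_k)$. Lemma~\ref{lem:spin}(3) gives the term with $k=0$.
\end{proof}

\begin{lemma}\label{lem:RM}
Let $n\ge1$ and $\alpha_j=\binom n{2j}_2\,2^{j(j-1)}\prod_{i=1}^j(2^{2i-1}-1)$. Then
\[
 \sum_N\rho_N(n)x^N=\frac{(1-x^2)^{2^{n-1}}}{2^{n(n+1)/2}}\sum_{0\le2j\le n}\alpha_j
 \Big(2^n-4^j+\sum_\pm2^{j-1}(2^j\pm1)\Big(\frac{1+x}{1-x}\Big)^{\pm2^{n-1-j}}\Big).
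\]
\end{lemma}
\begin{proof}
This is the MacWilliams argument. The left side is the average of $\prod_v(1+(-1)^{Q(v)}x)$ over all quadratic forms $Q$. There are $\alpha_j$ alternating forms of rank $2j$, each the polar form of $2^n$ quadratic forms. Of these, $2^{j-1}(2^j\pm1)$ have $2^{n-1}\pm2^{n-1-j}$ zeros, and the others have $2^{n-1}$ zeros \cite[Chapter 15]{MS}.
\end{proof}

For even $N$, the set $\cX_N(n)$ consists of the words of weight $N$ in the Reed--Muller code $\mathrm{RM}(n-3,n)$. For odd $N$, adding or removing $0$ gives such a word. By Kasami and Tokura \cite{KT}, the nonzero words of weight less than $16$ are
\begin{itemize}
\item the affine $3$-spaces (weight $8$), and
\item the symmetric differences of two affine $3$-spaces that meet in a line (weight $12$) or a point (weight $14$).
\end{itemize}
Call a $6$-subset of $\F_2^4$ with sum zero a \emph{frame}. Any five of its points are affinely independent. So the frames form one $\AGL_4(2)$-orbit, with stabiliser $\Sigma_6$ and of length $448$, on which the translations act freely.

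\begin{lemma}\label{lem:small}
Let $Z$ be the centre of $\Spin_N$.
\begin{enumerate}
\item For $N=7,8,10,12,14$, the set $\cC_n(\Spin_N)/Z^n$ has $\binom n3_2$, $\binom n3_2$, $0$, $868\binom n5_2$, $357120\binom n6_2$ elements, respectively. For $N=7,8$ an element is determined by the subgroup $x^{-1}(Z)$ of $\Z^n$.
\item If $z'\in Z$ maps to $-1\in\SO_{12}$, then $\cC_n(\Spin_{12})/\gen{z'}^n$ has $868\cdot2^{n-5}\binom n5_2$ elements.
\item In type ${}^3D_4$, the map $F$ has $\binom n3_2$ fixed points in $\cC_n(\Spin_8)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $x^{-1}(Z)$ is the annihilator of $D(X)$.

(1) For $N=7$ the set $X$ consists of the nonzero vectors of a $3$-dimensional subspace. For even $N$ we count translation classes of sets $X$ with a given $D(X)$. There is one for $N=8$. For $N=12$, $X$ is the preimage of a frame under one of the $31$ quotients $\F_2^5\to\F_2^4$, which gives $31\cdot28$ classes. For $N=14$, the classes correspond to the $\frac12\cdot1395\cdot2^9$ unordered pairs of complementary $3$-spaces in $\F_2^6$. The pair is recovered from the affine planes contained in $X$.

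(2) There are $868\binom n5_2\,2^{n-1}2^{n-5}$ classes. Each $X$ is preserved by exactly one nonzero translation $t$, so some $t\otimes z'+t'\otimes z$ fixes the class of $x$. A homomorphism $\Z^n\to Z$ that fixes this class vanishes on $x^{-1}(Z)$. Hence $t'\in D(X)$, and $t\otimes z'$ fixes the class. Thus all $\gen{z'}^n$-orbits have length $2^{n-1}$.

(3) Each $Z^n$-orbit has length $4^{n-3}$. Its stabiliser lies in $D(X)\otimes Z$ as in (2), so it equals that group. Hence the orbit is an $F$-stable torsor under $(\F_2^n/D(X))\otimes Z$. Since $F-1$ is bijective on $Z$, it has exactly one fixed point.
\end{proof}

\section{Isolated tuples in exceptional groups}\label{sec:exc}

Let $G$ be simply connected of exceptional type, with centre $Z$. Call a finite abelian $s'$-subgroup $A\ge Z$ \emph{isolated} if $C_G(A)$ is finite. Put $W(A)=N_G(A)/C_G(A)$, and let $\overline W(A)$ be its image in $\Aut(A/Z)$. An isolated tuple $x$ determines the isolated subgroup $\gen xZ$. The numbers of elements of $\cC_n(G)$ and of $\cC_n(G)/Z^n$ that belong to the class of $A$ are
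\begin{equation}\label{eq:epi}
 |Z|^n|\Epi(\Z^n,A/Z)|/|W(A)|\qquad\text{and}\qquad|\Epi(\Z^n,A/Z)|/|\overline W(A)|.
\end{equation}
If $\tau$ is the Brauer character of the Lie algebra of $G$, then $C_G(A)$ is finite exactly when
\begin{equation}\label{eq:trace}
 \sum_{a\in A}\tau(a)=0.
\end{equation}

Every element $a$ of an isolated subgroup has a connected semisimple centraliser $H$, whose type we call the type of $a$. Such elements are given by the Borel--de Siebenthal algorithm (see \cite{Bon}). These are the noncentral types, with the order of $a$ and, where we need it, $\tau(a)$:
\[
\begin{array}{c|l}
 G_2&A_1^2\,(2),\ A_2\,(3)\\
 F_4&B_4\,(2;20),\ C_3A_1\,(2;-4),\ A_2^2\,(3),\ A_3A_1\,(4)\\
 E_6&A_5A_1\,(2\text{ or }6),\ A_2^3\,(3)\\
 E_7&D_6A_1\,(2;5),\ A_5A_2\,(3\text{ or }6),\ A_7\,(4),\ A_3^2A_1\,(4)\\
 E_8&E_7A_1\,(2;24),\ D_8\,(2;-8),\ E_6A_2\,(3;5),\ A_8\,(3;-4),\ A_7A_1\,(4),\ D_5A_3\,(4;0),\ A_4^2\,(5),\ A_5A_2A_1\,(6)
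\end{array}
\]
Each type other than $A_5A_1$, $D_6A_1$ and $A_5A_2$ is a single conjugacy class. In $E_7$, an element of order $4$ has type $A_7$ exactly when its square is central. In $E_8$, the types $A_7A_1$ and $D_5A_3$ have squares of type $E_7A_1$ and $D_8$, respectively.

If all factors of $H$ have type $A$, then $H=(\prod\SL_{m_i})/\mu_k$, where $k$ is the comark of the deleted node. The group $\mu_k$ projects onto the central subgroup of order $\gcd(k,m_i)$ of $\SL_{m_i}$, and $Z(H)=\gen aZ$. We write $\bar A=A/Z(H)\le H_{\rm ad}$. In this section a subgroup is understood to occur only when $s$ does not divide its order.

\subsection{Centralisers of type $A$}

\begin{lemma}\label{lem:A}
No isolated subgroup contains an element of type $A_2$ in $G_2$, $A_3A_1$ in $F_4$, $A_5A_1$ in $E_6$, or $A_5A_2$ in $E_7$. For $a$ as in the table, the isolated subgroups $A$ containing $a$ form one $H$-class, and each contains $t$ conjugates of $a$.
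\[
\begin{array}{c|c|c|c|c|c|c|c}
 G&a&k&\bar A&A&t&|W(A)|&|W(A)|/|\overline W(A)|\\ \hline
 G_2&A_1^2&2&2^2&2^3&7&168&1\\
 F_4&A_2^2&3&3^2&3^3&26&5616&1\\
 E_6&A_2^3&3&3^2&3^4&78&27\cdot5616&27\\
 E_7&A_7&2&2^6&4\times2^6&128&128\,|\Sp_6(2)|&2\\
 E_7&A_3^2A_1&4&4^2&4^3\times2&112&2^{11}\cdot168&8\\
 E_8&A_8&3&3^4&3^5&162&162\,|\Sp_4(3)|&1\\
 E_8&A_7A_1&4&4^2\times2^2&4^3\times2^2&128&2^{18}\cdot9&1\\
 E_8&A_4^2&5&5^2&5^3&124&372000&1\\
 E_8&A_5A_2A_1&6&6^2&6^3&182&168\cdot5616&1
\end{array}
\]
\end{lemma}
\begin{proof}
Commutators of lifts give an alternating form $c\colon A\times A\to\mu_k$ with components $c_i$. The group $C_G(A)=C_H(A)$ is finite exactly when $A$ acts irreducibly on every natural module, that is, when $|A:\rad c_i|=m_i^2$ for all $i$. Then $c$ is nondegenerate on $\bar A$. In the four excluded cases $k=1,2,2,3$, and the equations have no solution. In the other cases they determine $(\bar A,c)$ up to isomorphism, and $c$ determines the embedding in $H_{\rm ad}$ up to conjugacy. Conversely, the preimage in $H$ of this subgroup is abelian and isolated. The list of element orders bounds $\exp A$ and gives the column $A$.

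The values of $t$ follow from the orders and squares of the elements of $A$, with two exceptions. For $A_8$, equation \eqref{eq:trace} reads $248-4t+5(242-t)=0$. For $A_7A_1$, the image of $A$ in $\PGL_2$ has exponent $2$, so the group $A^2\cong2^3$ of squares lies in the factor $E_7$ of $C_G(a^2)$. Each $u\in A^2\setminus\gen{a^2}$ therefore has $\tau(u)+\tau(ua^2)=2(5+3)$, and exactly one of $u$ and $ua^2$ has type $E_7A_1$. Thus four elements of $A^2$ have that type, and $t=4\cdot32$.

By uniqueness, $W(A)$ is transitive on the $t$ conjugates of $a$, and the stabiliser of $a$ maps onto $\Aut(\bar A,c)$. The centraliser of $\bar A$ in $H_{\rm ad}$ has order $\prod m_i^2$, and commutators embed it in $\Hom(\bar A,\prod\mu_{m_i})$. The elements acting trivially on $A$ are those in $\Hom(\bar A,\mu_k)$, which is the image of $\bar A$. Therefore
\[
 |W(A)|=t\,|\Aut(\bar A,c)|\prod m_i^2\big/|\bar A|.
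\]
For $\bar A=4^2\times2^2$, counting symplectic bases gives $|\Aut(\bar A,c)|=48\cdot16\cdot6$.

The kernel of $W(A)\to\overline W(A)$ lies in $\Hom(A/Z,Z)$. For $A_2^3$ and $A_3^2A_1$, a comparison of orders shows that the centraliser of $\bar A$ induces all of $\Hom(\bar A,Z(H))$. Every homomorphism $A/Z\to Z$ kills a conjugate of $a$, so the kernel is the whole of $\Hom(A/Z,Z)$.

For $A_7$, the stabiliser of $a$ is faithful on $\bar A$, so the kernel has order at most $2$. Some element of $W(A)$ inverts $a$. It preserves $c$, so it can be adjusted to act trivially on $\bar A$. It then acts trivially on $A/Z=\gen a/Z\times A[2]/Z$.
\end{proof}

Call a subgroup \emph{rational} if it is conjugate to a subgroup of $G^F$. The class of a tuple is $F$-stable exactly when the tuple generates a rational subgroup.

\begin{lemma}\label{lem:rat}
For $G\ne E_6$, a group $A$ in Lemma~\ref{lem:A} is rational exactly when $\exp A$ divides $q^2-1$. For $G=E_6$ we have $A=3^3\times Z$ with $3^3$ rational.
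\end{lemma}
\begin{proof}
For $G_2$ and ${}^2G_2$ we have $W(A)=\Aut(A)$. So the class of a tuple is determined by its kernel and is $F$-stable.

Suppose next that $G\ne E_6$ and that $q$ is an integer with $q\equiv\epsilon=\pm1\pmod{\exp A}$. As $-1\in W$, we may assume that $F(y)=y^{\epsilon q}$ on a maximal torus containing $a$. Then $F$ fixes $Z(H)$ pointwise, and the factors of the cover of $H$ have fixed groups $\SL^\epsilon_{m_i}(\F_q)$. We must lift generators of $\bar A$ to $H^F$.

The projective representations involved are tensor products of clock and shift pairs of sizes $2$, $3$, $4$ and $5$, and these matrices lie in $\GL^\epsilon(\F_q)$. Those of odd size have determinant $1$. A pair of size $2$ can be replaced by generators of $Q_8\le\SL_2^\epsilon(\F_q)$. A matrix of size $4$ has determinant $-1$, which becomes $1$ in $\SL_8$ after tensoring with the identity. In $\SL_4\times\SL_4\times\SL_2$, multiply both matrices of size $4$ by a primitive eighth root of unity. Then $F$ changes the resulting element by a power of $(-1,-1,1)\in\mu_4$, so its image lies in $H^F$.

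There remain $5^3$ with $q\equiv\pm2\pmod5$, and $3^3$ in ${}^2F_4$. Here $H=(\SL_m\times\SL_m)/\mu_m$ with $m=5$ or $3$. Suppose that $A\le G^F$. Then $F$ fixes $a$ and the values of $c$, so it acts unipotently on $\mu_m\times\mu_m$. It also acts monomially, hence with order prime to $m$. So it acts trivially. For $m=5$ this forces $q\equiv\pm1\pmod5$. For ${}^2F_4$ it is impossible, because $F$ exchanges the long and the short factor.

Finally, both forms of $E_6$ contain an untwisted $F$-stable $F_4$. The nontrivial elements of its rational subgroup $3^3$ have $\tau=-3$ in $E_6$. So $3^3\times Z$ is isolated by \eqref{eq:trace}, and it is conjugate to $A$.
\end{proof}

\subsection{The remaining subgroups}

\begin{prop}\label{prop:F4}
The isolated subgroups of $G_2$, $E_6$ and $E_7$ are those of Lemma~\ref{lem:A}. In $F_4$ there is one further class. It is rational, with $A\cong2^5$ and $|W(A)|=|\GL_5(2)|/155$.
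\end{prop}
\begin{proof}
In $G_2$, $E_6$ and $E_7$, equation \eqref{eq:trace} forces $A$ to contain an element covered by Lemma~\ref{lem:A}.

A further isolated subgroup of $F_4$ is an elementary abelian $2$-group. If it has $b$ elements of type $B_4$, then \eqref{eq:trace} gives $|A|=14+6b$. So $b>0$, and $A$ lies in $\Spin_9$ and contains its centre. By Section~\ref{sec:spin}, the weights are $0$ and an affine $3$-space that misses $0$. This gives one class of subgroups of $\Spin_9$, of order $32$. It is rational by Lemma~\ref{lem:spin}(2), and $\Spin_9$ induces $16\,|\AGL_3(2)|$ automorphisms on it. Here $b=3$, and by uniqueness $W(A)$ is transitive on these three elements. So $|W(A)|=3\cdot16\cdot1344$.
\end{proof}

\begin{prop}\label{prop:E8}
The isolated subgroups of $E_8$ are those of Figure~\ref{fig:E8}. Each is rational exactly when its exponent divides $q^2-1$.
\end{prop}
\begin{proof}
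Let $A$ be isolated and not covered by Lemma~\ref{lem:A}. It has no elements of order $5$ or $6$. It is not a $3$-group, since \eqref{eq:trace} would then give an element of type $A_8$. So $A$ is a $2$-group, and its elements of order $4$ have type $D_5A_3$.

\emph{Case 1: $A$ contains an element $a$ of order $4$.} Here $H=(\Spin_{10}\times\SL_4)/\mu_4$ and $Z(H)=\gen a$. Elements of order $4$ have trace $0$, so $A[2]$ also satisfies \eqref{eq:trace}. Hence $A[2]$ is irreducible in $\PGL_4$, and the image of $A$ there is $2^4$. So the commutator form $c$ takes the values $\pm1$ and has rank $4$.

It follows that the image of $A$ in $\PSO_{10}$ has an abelian preimage in $\SO_{10}$. As in Lemma~\ref{lem:spin}, this preimage is a diagonal group given by an even binary code $C$ of length $10$. The code contains the all-one word $\one$, its coordinate functions are distinct, and $c$ is the inner product. Since $c$ determines the map to $\PGL_4$, we have $\bar A\cong C/\one$. Conversely, each such code of rank $4$ gives an isolated subgroup $A\cong4\times2^d$, where $d=\dim C/\one$. It has no element of type $A_7A_1$, by Lemma~\ref{lem:A}.

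In the $8$-dimensional symplectic space $\one^\perp/\one$, the subspaces $C/\one$ and $U=C^\perp/\one$ have a common radical of dimension $d-4$. So $4\le d\le6$. The coordinates are distinct exactly when every nonzero element of $U$ is represented by a $4$-set.
\begin{itemize}
\item If $d=4$, the coordinates form a $10$-subset of $\F_2^4$ with sum zero. This is the complement of a frame, and $|\Aut C|=720$.
\item If $d>4$, let $1234$ lie in the radical. Every other $4$-set of $U$ meets it in two points. For $d=6$ we get $U=\gen{1234,1256}$, and $\Aut C=(\Sigma_2\wr\Sigma_3)\times\Sigma_4$ has order $1152$.
\item If $d=5$, a third generator meets each of $1256$ and $3456$ in one point. So $U=\gen{1234,1256,1378}$, and $\Aut C=2^3\rtimes\Sigma_4$ has order $192$.
\end{itemize}
Thus there is one class of pairs $(A,a)$ for each $d$, and $W(A)$ is transitive on the $2^{d+1}$ elements of order $4$.

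The normaliser of $\bar A$ in $\PSO_{10}\times\PGL_4$ has order $2^8|\Aut C|\cdot16$. A pair $(g,g')$ acts trivially on $A$ exactly when both entries centralise the images of $\bar A$ and define the same commutator character $\bar A\to\mu_4$. The characters given by $g'$ are those of order at most $2$ that vanish on $\rad c$. So $g$ is diagonal and orthogonal to $\rad c$, and it determines $g'$. There are $2^{12-d}$ such pairs, whence $|W(A)|=2^{2d+1}|\Aut C|$.

Choose $F$ as in Lemma~\ref{lem:rat}, with $q\equiv\epsilon\pmod4$. The quadratic space of dimension $10$ and type $\epsilon$ has square determinant, so the elements $e_I$ are rational. Also $Q_8\otimes Q_8\le\SL_4^\epsilon(\F_q)$. Hence $A$ is rational.

\emph{Case 2: $A$ is elementary abelian.} We use Griess's theorem \cite[Theorem 2.17]{Gr} (see also \cite{BMO}) that $E_8$ has two classes of maximal elementary abelian $2$-subgroups.
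\begin{itemize}
\item One is $T[2]\times\gen\theta$, where $\theta$ inverts the maximal torus $T$. All elements of $T\theta$ have type $D_8$.
\item The other is a group $R=R_1R_2$ of rank $8$, where the $R_i$ have rank $5$ and $R_0=R_1\cap R_2$ has rank $2$. Its elements of type $E_7A_1$ form the set $(R_1\cup R_2)\setminus R_0$. The group $W(R)$ is the stabiliser of $\{R_1,R_2\}$ in $\Aut(R)$, of order $2^{12}\cdot6\cdot168^2\cdot2$.
\end{itemize}
Let $P$ be the set of elements of type $E_7A_1$ in $A$. Equation \eqref{eq:trace} says that $|P|=|A|/4-8$. A nontrivial character $\psi$ of $A$ then has multiplicity
\[
 m_\psi=8-64\,|P\setminus\ker\psi|/|A|
\]
in the Lie algebra. In particular $R$ is isolated. It is rational, because $F$ preserves its class and $W(R)$ contains every automorphism that preserves types.

We claim that $P$ does not generate $A$ unless $A$ is conjugate to $R$. This is clear for isolated subgroups of $T[2]\times\gen\theta$. A proper isolated subgroup $A<R$ lies in the kernel of a character $\psi\ne1$ of $R$ with $m_\psi=0$. By the formula, $\psi=\psi_1\psi_2$ with $\psi_i$ a nontrivial character of $R/R_i$, and $m_{\psi_1}=4$. So $\psi_1$ is trivial on $P$ but not on $A$, which proves the claim.

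So let $\psi\ne1$ be a character of $A$ that is trivial on $P$, and put $A_0=\ker\psi$. Then $C_G(A_0)^\circ$ has dimension $8$. An element $\theta\in A\setminus A_0$ acts on it with finitely many fixed points and therefore inverts it. Hence $C_G(A_0)^\circ$ is a maximal torus $T$, and $A_0\le T[2]$.

The group $T[2]$ is the root lattice modulo $2$, a quadratic space on which $W$ acts as $\mathrm O_8^+(2)$. Its nonsingular vectors are the images of the roots, and they are its elements of type $E_7A_1$. The condition $C_G(A_0)^\circ=T$ says that $A_0^\perp$ is totally singular, of dimension $j\le4$ say. By Witt's theorem there is one class of pairs $(A,\psi)$ for each $j$, and $A\cong2^{9-j}$. Taking $T$ split shows that $A$ is rational.

The stabiliser of $\psi$ in $W(A)$ is induced by $N_G(T)$ and equals $A_0\rtimes\mathrm O(A_0)$. The number of choices of $\psi$ is $t_j=|A:\gen P|-1$, which is $1,1,1,3,31$ for $j=0,\dots,4$. Therefore
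\[
 |W(A)|=t_j\,2^{8-j}\,2^{j(8-2j)}\,|\GL_j(2)|\,|\mathrm O^+_{8-2j}(2)|.
\]
This completes Figure~\ref{fig:E8}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exc}}

In every case above, the nontrivial Sylow subgroups of the group generated by an isolated tuple modulo $Z_L$ are noncyclic. So the tuple is counted in $c_n(\pi,L)$ exactly when its orbit is $F$-stable and this group is a $\pi$-group.

We begin with $L=G$. Lemma~\ref{lem:small}(3) treats ${}^3D_4$. For the other types, \eqref{eq:epi} and the results of this section give the following numbers of $F$-stable elements that satisfy the condition on $\pi$:
\[
\begin{array}{c|c|c|c|c}
 &G_2&F_4&E_6^\pm&E_7\\ \hline
 \cC_n(G)&g_3&h+155g_5&\gcd(3,q\mp1)^{n-3}h&2^{4n-11}g_3+1763776\cdot2^{n-1}g_7\\
 \cC_n(G)/Z^n&g_3&h+155g_5&h&2^{3n-8}g_3+1763776g_7
\end{array}
\]
Here $1763776=|\GL_7(2)|/(64\,|\Sp_6(2)|)$. For $E_6$ we have used that each $Z^n$-orbit is a $Z^{n-3}$-torsor, which has an $F$-fixed point by Lemma~\ref{lem:rat}. For $E_8$, Proposition~\ref{prop:E8} gives the sum over $A$.

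By Lemmas~\ref{lem:sc} and~\ref{lem:small}(1), the other nontoral Levi subgroups that contribute are the following. Each type is one class, and $W_L$ acts on $Y(Z_L)\otimes\R$ as the reflection group shown \cite{How}.
\[
\begin{array}{c|c|c|ccc|ccccc}
 G&F_4&E_6&&E_7&&&&E_8&&\\ \hline
 L'&B_3&D_4&D_4&D_6&E_6&D_4&D_6&E_6&D_7&E_7\\
 W_L&A_1&A_2&C_3&A_1&A_1&F_4&C_2&G_2&A_1&A_1
\end{array}
\]
In $E_6^-$ we may take $\phi=-1$, which gives the coset $-W(A_2)$ of type $A_2^-$. In ${}^2F_4$ the subgroup $B_3$ does not contribute, as $s=2$.

Except for $D_6$ in $E_7$, the centre of $L$ is connected, so $\cC_n(L)=\cC_n(L')/Z(L')^n$. Every $wF$ acts trivially on this set. For $B_3$ and $D_4$ an element is determined by $x^{-1}(Z(L'))$, and for $D_6$ and $D_7$ by the translation class of its weights. For $E_6$ and $E_7$ apply Lemma~\ref{lem:rat}.

For $D_6$ in $E_7$, we have $L\le(\Spin_{12}\times\SL_2)/\gen{(z',-1)}$ and $L'\cap Z_L=\gen{z'}$. The group $W_L$ is represented in $\SL_2$, so $wF$ is split on $L'$. The split $12$-dimensional form has square determinant, and $wF$ again acts trivially by Lemma~\ref{lem:spin}(2).

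Thus $c_n(\pi,L_w)$ is independent of $w$, and it is given by Lemma~\ref{lem:small} or by the second row of the table of counts. Theorem~\ref{thm:main} now yields the stated formulas. \qed

\section{Proofs of Corollaries~\ref{cor:crit} and~\ref{cor:three}}\label{sec:cor}

In this section $\pi$ is the set of all primes.

\begin{lemma}\label{lem:av}
If $G$ is simple of rank $l$, then $\Av_1(G)=1$ and $\Av_2(G)=(l+1)q^l$.
\end{lemma}
\begin{proof}
The exterior powers of the reflection representation of $W$ are absolutely irreducible and pairwise nonisomorphic \cite[Theorem 5.1.4]{GP}. So their characters $\chi_i$ are orthonormal on the coset $W\phi$. For $g\in W\phi$ we have
\[
 \det(q-g)=\sum_i(-1)^iq^{l-i}\chi_i(g),\qquad \det(-g)\det(q-g)=\det(1-qg)=\sum_i(-q)^i\chi_i(g).
\]
Average the second expression to get $\Av_1(G)$, and the product of the two to get $\Av_2(G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
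The term $k=1$ is $\Av_2(G)$. By Lemma~\ref{lem:sc} this settles types $A$ and $C$. Now put $n=3$ in Theorems~\ref{thm:spin} and~\ref{thm:exc}. For $N\ge7$, the only nonzero values of $\rho_N(2)$ and $\rho_N(3)$ are $\rho_7(3)=\rho_8(3)=1$. By Lemma~\ref{lem:av} this gives the term $k=2$, as $d_2=l-2$ for $B_l$ and $d_2=l-3$ for $D_l$.

For the exceptional types we have $g_3=\iota_2$, $h=2\iota_3$ and $g_5=g_6=g_7=0$, and the sum over $A$ is $4\iota_5+2\iota_6$. The resulting terms match the values $(d_2,d_3,\dots)=(1)$, $(2,1)$, $(3,1)$, $(4,2,1)$ and $(5,3,2,1,1)$ for $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:crit}]
Assume (3). By Lemmas~\ref{lem:sc} and~\ref{lem:rat} and Proposition~\ref{prop:F4}, the only Levi subgroups with an $F$-stable orbit of isolated tuples are the tori. This gives (1), and (1) implies (2).

Assume (2). Isogenous tori have equally many $F$-fixed points, so $\Av_r(G)=|Z_G^F|^r\Av_r(\widetilde G)$. Both $\Av_r$ and $-\rchi_{r+1}$ are multiplicative over the factors of $\widetilde G^F$, the latter because the building is a join. In particular $\Av_1(G)=|Z_G^F|$.

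The Kn\"orr--Robinson formula holds in the defining characteristic \cite{KR,The}: $-\rchi_2(G^F)$ is the number of irreducible characters of $s$-defect zero. These are the twists of the Steinberg character by the linear characters of $G^F/O^{s'}(G^F)$ \cite{Hum}. Since $O^{s'}(G^F)\cong\widetilde G^F/K^F$ and $|G^F|=|Z_G^F||\widetilde G^F|$, there are $|Z_G^F||K^F|$ of them. So the case $r=1$ gives $K^F=1$.

For a simply connected simple group with centre $Z$, the counts of Sections~\ref{sec:spin} and~\ref{sec:exc} show that $Z^3$ acts trivially on $\cC_3$. By Lemma~\ref{lem:sc}, corresponding Levi subgroups of $G$ and $\widetilde G$ therefore have the same number $c_3$. Theorem~\ref{thm:main} gives $\rchi_3(G^F)=|Z_G^F|^2\rchi_3(\widetilde G^F)$.

The terms in Corollary~\ref{cor:three} are nonnegative. So the case $r=2$ forces all terms with $k>1$ to vanish, for every factor of $\widetilde G^F$. Outside types $A$ and $C$ we have $d_2>0$, so $s=2$. In types $F$ and $E$ we also have $d_3>0$, so the parameter $q$ of the factor satisfies $3\nmid q^2-1$. This leaves only ${}^2F_4$.
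\end{proof}

\begin{exmp}
The building of ${}^2G_2(3)\cong\SL_2(\F_8)\rtimes\Z/3$ is one orbit of $28$ points, with stabiliser $\Z/9\rtimes\Z/6$. The two groups have $94$ and $84$ classes of commuting pairs, so $-\rchi_3=10$. This agrees with the value $3q^2+1$ of Corollary~\ref{cor:three} at $q^2=3$. The Weyl group average is $9$.
\end{exmp}

\end{document}
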